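# The nonseparable Kottman theorem: the sharp threshold and the problem for $C(K)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the dual of a Banach space $X$ is not weak\*-separable, then $X$ contains uncountably many unit vectors with $\|x\pm y\|>1$ for all distinct $x,y$. Thus the uncountable form of Kottman's theorem holds in every Banach space of density greater than the continuum, which is optimal, and in every nonseparable weakly Lindelöf determined space. It also holds in the dual of every nonseparable space. In the other direction, we construct in ZFC a compact space $K$ such that every $(1+)$-separated set of unit vectors in $C(K)$ has cardinality less than the density of $C(K)$. This solves a problem of Kania and Kochanek.

## 1. Introduction

Banach spaces are real, compact spaces are Hausdorff, and $\mathfrak c=2^\omega$. We write $B_X$ and $S_X$ for the unit ball and sphere of $X$. A set is *$r$-separated*, *$(1+)$-separated* or *symmetrically $(1+)$-separated* if any two distinct elements satisfy, respectively,
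$$\|x-y\|\ge r,\qquad \|x-y\|>1,\qquad \|x\pm y\|>1.$$

Kottman [Kot] proved that the sphere of every infinite-dimensional space contains an infinite $(1+)$-separated set. Kania and Kochanek [KK] asked what happens in nonseparable spaces. They found uncountable such sets in nonseparable reflexive spaces and in nonseparable $C(K)$-spaces. Their paper leads to two questions.

**Which spaces contain an uncountable $(1+)$-separated set of unit vectors?** The best general results are due to Hájek, Kania and Russo [HKR2, Theorem A]. They found uncountable symmetrically $(1+)$-separated sets in $S_X$ and $S_{X^*}$ in two cases:

- the weak\* density of $X^*$ exceeds $2^{2^{\mathfrak c}}$, which holds if $\operatorname{dens}X>2^{2^{2^{\mathfrak c}}}$;
- $X$ is weakly Lindelöf determined (WLD) and $\operatorname{dens}X>\mathfrak c$.

They obtained more under geometric hypotheses such as reflexivity or strict convexity. On the other hand, Koszmider [K2] constructed a space of density $\mathfrak c$ whose sphere has no uncountable $(1+)$-separated subset. See [K3] for a recent account. We close the gap between these results.

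**Theorem A.** *Suppose that $X^*$ is not weak\*-separable, or that $X$ is the dual of a nonseparable Banach space. Then $S_X$ contains an uncountable symmetrically $(1+)$-separated set.*

*In particular, this holds for every Banach space of density greater than $\mathfrak c$ and for every nonseparable WLD space.*

The threshold $\mathfrak c$ is optimal by Koszmider's example. The conclusion is also optimal. However large $\Gamma$ is, the sphere of $c_0(\Gamma)$ contains no uncountable $(1+\varepsilon)$-separated set [EO] and no $(1+)$-separated set of size $\omega_2$ [HKR2]. The two hypotheses are sharp in the following sense.

**Proposition B.**

1. *A Banach space $X$ has an equivalent norm whose sphere contains no uncountable $(1+)$-separated set if and only if $X^*$ is weak\*-separable and $X$ has an equivalent norm whose sphere contains no uncountable $(1+\varepsilon)$-separated set for any $\varepsilon>0$.*
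2. *There is a separable Banach space whose dual has density $\mathfrak c$ and contains no uncountable $1$-separated set of unit vectors.*

**Does the sphere of $C(K)$ always contain a $(1+)$-separated set of cardinality $\operatorname{dens}C(K)$?** Kania and Kochanek proved this for perfectly normal $K$ [KK, Theorem 4.11] and called the general case a "tantalising problem". Cúth, Kurka and Vejnar proved it when $\operatorname{dens}C(K)\le\mathfrak c$ and for many classes of larger compact spaces. They left the general case open [CKV, Question 1]. The answer is negative, without additional set-theoretic axioms.

**Theorem C.** *For arbitrarily large cardinals $\lambda$ there is a compact space $K$ with $\operatorname{dens}C(K)=\lambda^+$ such that every bounded set $A\subseteq C(K)$ of cardinality $\lambda^+$ contains distinct $g,h$ with*
$$\|g-h\|\le \tfrac12\operatorname{diam}A .$$
*Consequently, every $(1+)$-separated subset of $B_{C(K)}$ and every equilateral subset of $C(K)$ has cardinality at most $\lambda$.*

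*Such a space also exists for every uncountable regular $\lambda$ satisfying $2^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$.*

Under GCH there is therefore a counterexample of density $\mathfrak c^+$, so the bound $\mathfrak c$ in [CKV] cannot be raised. Theorem C also answers [CKV, Question 3] for these cardinals $\lambda$.

## 2. Proof of Theorem A

We use the following elementary fact [KK, Lemma 2.2].

**Lemma 2.1.** *If $x,y\in B_X\setminus\{0\}$ and $\|x-y\|\ge1$, then $\big\|x/\|x\|-y/\|y\|\big\|\ge\|x-y\|$.*

A *tail system* in $X$ is a nonempty family $\mathcal W$ of nonzero closed subspaces such that:

- **(T1)** the intersection of countably many members of $\mathcal W$ contains a member of $\mathcal W$;
- **(T2)** for every $x\in X$ there is $W\in\mathcal W$ with $\|x+w\|\ge\|x\|$ for all $w\in W$.

**Theorem 2.2.** *If $X$ has a tail system, then $S_X$ contains an uncountable symmetrically $(1+)$-separated set.*

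**Deduction of Theorem A.** If $X^*$ is not weak\*-separable, then no countable set of functionals separates the points of $X$. So the common kernels of countable sets of functionals form a tail system. For (T2), use a functional norming $x$.

If $X=Z^*$ with $Z$ nonseparable, the annihilators of the separable subspaces of $Z$ form a tail system. Here (T2) holds because each functional is normed by a separable subspace.

A space whose points are separated by countably many functionals has cardinality at most $\mathfrak c$. This gives the assertion about density. Finally, a nonseparable WLD space has an uncountable Markushevich basis on which every functional has countable support (see [HKR2, §2.3]). Hence its dual is not weak\*-separable. ∎

The first case below, and the auxiliary vector $z$, are adapted from the separable argument of [HKR1]. The other two cases allow the construction to pass countable limit ordinals without an Auerbach system.

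**Proof of Theorem 2.2.** By Lemma 2.1 it suffices to find $(x_\alpha)_{\alpha<\omega_1}$ in $B_X$ with $\|x_\alpha\pm x_\beta\|>1$ for $\alpha<\beta$. Such vectors are automatically nonzero.

Let $Y\subseteq X$ be a separable subspace. Applying (T2) to a countable dense subset of $Y$, and then (T1), gives $W\in\mathcal W$ such that
$$\|y+w\|\ge\|y\|\qquad(y\in Y,\ w\in W).\tag{1}$$

**Case 1.** *Every member of $\mathcal W$ contains a vector $x$ with $\|x\|\le1$ for which there is $W_x\in\mathcal W$ satisfying $\|x+w\|>1$ for all $w\in S_{W_x}$.*

Such an $x$ is nonzero. For $w\in S_{W_x}$, the convex function $t\mapsto\|tx+w\|$ equals $1$ at $0$ and exceeds $1$ at $1$. It therefore exceeds $1$ for all $t\ge1$, so we may take $\|x\|=1$.

By (T1) we can recursively choose such unit vectors with $x_\beta\in\bigcap_{\alpha<\beta}W_{x_\alpha}$. They are as required.

**Case 2.** *There is $u\in X$ with $\|u\|>1/2$ such that every member of $\mathcal W$ contains a vector $w$ with $\|u+w\|\le1<\|w\|$.*

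Recursively choose such a vector $w_\beta$ in a member of $\mathcal W$ satisfying (1) for $Y=\operatorname{span}(\{u\}\cup\{w_\alpha:\alpha<\beta\})$. Put $x_\beta=u+w_\beta\in B_X$. For $\alpha<\beta$ we have
$$\|x_\alpha-x_\beta\|=\|w_\alpha-w_\beta\|\ge\|w_\alpha\|>1$$
and
$$\|x_\alpha+x_\beta\|\ge\|2u+w_\alpha\|\ge2\|u\|>1.$$

**Case 3.** *Neither of the previous cases holds.*

Since Case 1 fails, there is $E\in\mathcal W$ such that
$$\text{for all }x\in B_E\text{ and }W\in\mathcal W\text{ there is }w\in S_W\text{ with }\|x+w\|\le1.\tag{2}$$

We claim that for every separable subspace $Y$ there is $W\in\mathcal W$ such that
$$u\in Y,\quad \|u\|>\tfrac12,\quad w\in W,\quad \|w\|>1\quad\Longrightarrow\quad\|u+w\|>1.\tag{3}$$
Since Case 2 fails, (T1) gives a $W$ that works for all $u$ in a countable dense subset of $\{u\in Y:\|u\|>1/2\}$. Given arbitrary $u,w$ as in (3), choose $t\in(0,1)$ with $\|tu\|>1/2$ and $\|tw\|>1$. By density, $\|tu+tw\|\ge1$. Thus $\|u+w\|\ge1/t>1$, which proves the claim.

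Fix $z\in E$ with $\|z\|=3/4$. For each $\alpha<\omega_1$, fix strictly positive numbers $(a_{\alpha\xi})_{\xi<\alpha}$ with sum at most $1/8$. We recursively choose members $V_\alpha\supseteq W_\alpha$ of $\mathcal W$, contained in $E$, and unit vectors $v_\alpha\in V_\alpha$ and $w_\alpha\in W_\alpha$.

At stage $\alpha$, put
$$Y_\alpha=\overline{\operatorname{span}}\big(\{z\}\cup\{v_\xi,w_\xi:\xi<\alpha\}\big),\qquad y_\alpha=z-\sum_{\xi<\alpha}a_{\alpha\xi}w_\xi\in B_E.$$
Choose $V_\alpha\subseteq E\cap\bigcap_{\xi<\alpha}W_\xi$ satisfying (1) for $Y_\alpha$. By (2), choose $v_\alpha\in S_{V_\alpha}$ with $y_\alpha+v_\alpha\in B_E$.

Next choose $W_\alpha\subseteq V_\alpha$ satisfying (3) for $Y_\alpha+\mathbb Rv_\alpha$. By (2) again, choose $w_\alpha\in S_{W_\alpha}$ with
$$x_\alpha:=y_\alpha+v_\alpha+w_\alpha\in B_E.$$

Let $\alpha<\beta$. Since $x_\alpha+x_\beta\in2z+V_0$, (1) gives $\|x_\alpha+x_\beta\|\ge3/2$. For the difference, write
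$$x_\alpha-x_\beta=u+(1+a_{\beta\alpha})w_\alpha+h,$$
where
$$u=v_\alpha+\sum_{\xi<\alpha}(a_{\beta\xi}-a_{\alpha\xi})w_\xi,\qquad h=\sum_{\alpha<\xi<\beta}a_{\beta\xi}w_\xi-v_\beta-w_\beta.$$
We have $h\in V_{\alpha+1}$ and $u,w_\alpha\in Y_{\alpha+1}$. Also $u\in Y_\alpha+\mathbb Rv_\alpha$ and $\|u\|\ge3/4$. Applying (1) and then (3) gives
$$\|x_\alpha-x_\beta\|\ge\|u+(1+a_{\beta\alpha})w_\alpha\|>1.\qquad∎$$

## 3. Proof of Proposition B

The following renorming argument is due to Koszmider [K2].

**Lemma 3.1.** *Suppose that $S_X$ contains no uncountable $(1+\varepsilon)$-separated set for any $\varepsilon>0$, and that $(\varphi_n)\subseteq B_{X^*}$ separates points. Put $p(x)=\sum_n2^{-n}|\varphi_n(x)|$. Then the sphere of the equivalent norm $\|\cdot\|+p$ contains no uncountable $1$-separated set.*

*Proof.* Suppose that $A$ is such a set. The normed space $(X,p)$ embeds in $\ell_1$, so it is separable. Passing to an uncountable subset, we find $\delta>0$ with $p(x)\ge2\delta$ and $p(x-y)\le\delta$ for all $x,y\in A$. Hence $0<\|x\|\le1-2\delta$ and $\|x-y\|\ge1-\delta$ for distinct $x,y\in A$. Dividing by $1-2\delta$ and applying Lemma 2.1 contradicts the hypothesis. ∎

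Part 1 follows from Theorem A and Lemma 3.1. For part 2 we use a variant of Hagler's tree space [Hag] with a Schreier-type restriction.

Identify each $b\in2^\omega$ with the corresponding branch of the tree $2^{<\omega}$. A *segment* is a set $\{t\in b:m\le|t|<n\}$ with $m\le n\le\infty$. It may be empty. Let $\mathcal K$ consist of all sums
$$\sum_{i=1}^k\pm1_{S_i},$$
where $k\ge1$ and $S_1,\dots,S_k$ are disjoint segments whose nodes have length at least $k-1$.

The set $\mathcal K$ is pointwise compact. Indeed, a sequence in $\mathcal K$ has a subsequence along which either $k\to\infty$, so that it tends to zero, or $k$ and the signs are constant and the segments converge.

Let $Z$ be the completion of $c_{00}(2^{<\omega})$ under $\|x\|=\sup_{\varphi\in\mathcal K}\langle\varphi,x\rangle$. The coordinate vectors $e_t$ have norm one. The set $\mathcal K$ is symmetric, norming and weak\*-compact. By Milman's theorem it contains the extreme points of $B_{Z^*}$.

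**The space $Z$ does not contain $\ell_1$.** Otherwise, by passing to a subsequence and taking differences, we get a coordinatewise null sequence $(x_n)\subseteq B_Z$ equivalent to the basis of $\ell_1$.

Suppose that $b_1,\dots,b_k$ are distinct and that $\langle1_{b_i},x_n\rangle\to l_i$ along a common subsequence. Sufficiently high tails of these branches, with any signs, sum to an element of $\mathcal K$. Therefore $\sum_i|l_i|\le1$.

Given $\varepsilon>0$, repeatedly select a new branch and a further subsequence for which the limit has modulus greater than $\varepsilon$. This process stops after at most $1/\varepsilon$ steps. Along the resulting subsequence, for each $b$, either $\langle1_b,x_n\rangle$ converges or $\limsup_n|\langle1_b,x_n\rangle|\le\varepsilon$.

Diagonalising as $\varepsilon\to0$ gives a subsequence on which every $1_b$ converges, and hence every element of $\mathcal K$ converges. By Rainwater's theorem this subsequence is weakly Cauchy, a contradiction.

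**Separated sets in $Z^*$.** If a space does not contain $\ell_1$, its dual ball is the norm-closed convex hull of its extreme points [Hay]. So the functionals
$$f=y+\sum_{i=1}^k a_i1_{b_i}$$
are dense in $Z^*$, where $y$ is finitely supported and rational-valued, the $a_i$ are rational, and the $b_i$ are distinct. Evaluating at high nodes gives $\|f\|\ge\max_i|a_i|$. It follows that $\operatorname{dens}Z^*=\mathfrak c$.

For such an $f$, choose $m\ge2k$ with the nodes $b_i|m$ distinct. Call $(y,(a_i),(b_i|m))$ the *type* of $f$. There are countably many types. If $f$ and $f'$ have the same type, then
$$f-f'=\sum_{i=1}^ka_i\big(1_{b_i\setminus b_i'}-1_{b_i'\setminus b_i}\big).$$
These $2k$ segments are disjoint and lie above level $m$. By convexity,
$$\|f-f'\|\le\max_i|a_i|\le\|f\|.$$
Approximating within $\varepsilon$, we see that every uncountable subset of $S_{Z^*}$ contains two points at distance at most $1+3\varepsilon$.

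Now apply Lemma 3.1 to $Z^*$ and the evaluations at the vectors $e_t$. The new norm is weak\*-lower semicontinuous, so it is dual to an equivalent norm on $Z$. ∎

## 4. From coloured trees to compact spaces

Let $\Lambda$ be a well-ordered set of uncountable cofinality and let $\mathcal B$ be a set of functions on $\Lambda$. Write $b|\xi$ for the restriction of $b$ to the predecessors of $\xi$, and call it a *node of height* $\xi$. Let
$$T=\{b|\xi:b\in\mathcal B,\ \xi\in\Lambda\}.$$
For distinct $a,b\in\mathcal B$, let $a\wedge b\in T$ be their longest common initial segment.

Given $c:T\to[0,1]$, call $(\mathcal B,c)$ a *$\kappa$-entangled tree* if the following hold.

- **(E1)** The cardinal $\kappa=|\mathcal B|$ is regular, and $|T|+\mathfrak c<\kappa$.
- **(E2)** Let $s_1,\dots,s_n$ be distinct nodes of equal height, and let $q_1,\dots,q_n\in[0,1]$. For each $k\le n$, let $(b_k^\alpha)_{\alpha<\kappa}$ be distinct members of $\mathcal B$ extending $s_k$. Then there are $\alpha\ne\beta$ with $c(b_k^\alpha\wedge b_k^\beta)=q_k$ for all $k\le n$.

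**Proposition 4.1.** *If a $\kappa$-entangled tree exists, then there is a compact $K$ with $\operatorname{dens}C(K)=\kappa$ such that every bounded $A\subseteq C(K)$ of size $\kappa$ contains two distinct points at distance at most $\frac12\operatorname{diam}A$.*

We replace each branch by an interval, in the spirit of Koszmider's forcing construction [K1]. The uncountable cofinality of $\Lambda$ gives the exact identity (4) below, and hence the exact constant $1/2$.

*Proof.* For $a\in\mathcal B$ and $t\in[0,1]$, define $p_{a,t}\in[0,1]^{\mathcal B}$ by
$$p_{a,t}(a)=t,\qquad p_{a,t}(b)=c(a\wedge b)\quad(b\ne a).$$
Let $\Omega$ be the set of these points and let $K$ be its closure. Norms in $C(K)$ can be computed on $\Omega$.

Let $\pi_b\in C(K)$ be the coordinate functions. They generate a dense unital subalgebra. Testing at $p_{a,0}$ and $p_{a,1}$ gives $\|\pi_a-\pi_b\|\ge1/2$ for $a\ne b$. Thus $\operatorname{dens}C(K)=\kappa$.

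For $s\in T$, put $[s]=\{p_{a,t}:a\text{ extends }s,\ t\in[0,1]\}$. We need three observations.

**(i)** *If $b$ and $b'$ extend $s$, then $\pi_b=\pi_{b'}$ on $\Omega\setminus[s]$.*

Indeed, $a\wedge b=a\wedge b'$ whenever $a$ does not extend $s$.

**(ii)** *If $b\ne b'$ and $p\in\Omega$, then either $\pi_b(p)=\pi_{b'}(p)$ or one of these two numbers equals $c(b\wedge b')$.*

Let $p=p_{a,t}$, and let $b,b'$ first differ at $\eta$. If $a$ agrees with $b$ up to and including $\eta$, then $a\wedge b'=b\wedge b'$. The same holds with $b$ and $b'$ interchanged. In the remaining case, $a\notin\{b,b'\}$ and $a\wedge b=a\wedge b'$.

**(iii)** *Let $g\in C(K)$ and $b\in\mathcal B$. Define $G\in C[0,1]$ by $G(t)=g(p_{b,t})$. For all sufficiently large $\xi\in\Lambda$,*
$$g=G\circ\pi_b\quad\text{on }[b|\xi].\tag{4}$$

By the Stone–Weierstrass theorem, $g$ depends only on a countable set $J\subseteq\mathcal B$ of coordinates. Since $\Lambda$ has uncountable cofinality, all large $\xi$ satisfy $d|\xi\ne b|\xi$ for every $d\in J\setminus\{b\}$. For such $\xi$ and $d$, every $p\in[b|\xi]$ has $p(d)=c(b\wedge d)$. So $p$ and $p_{b,\pi_b(p)}$ agree on $J$, which proves (4).

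Now enumerate $A$ without repetitions as $(g_\alpha)_{\alpha<\kappa}$, and put $D=\operatorname{diam}A>0$. For each $\alpha$, choose $n\ge1$, distinct $b_1^\alpha,\dots,b_n^\alpha\in\mathcal B$ and a rational polynomial $P$ such that
$$\|g_\alpha-P(\pi_{b_1^\alpha},\dots,\pi_{b_n^\alpha})\|\le D/4.\tag{5}$$
By (iii), there are distinct nodes $s_k\subset b_k^\alpha$ of equal height and functions $G_k\in C[0,1]$ such that
$$g_\alpha=G_k\circ\pi_{b_k^\alpha}\quad\text{on }[s_k]\qquad(k\le n).\tag{6}$$

There are at most $|T|+\mathfrak c<\kappa$ possibilities for the data $(n,P,(s_k),(G_k))$. Since $\kappa$ is regular, we may pass to a subfamily of size $\kappa$ on which these data are constant. We may also assume that each map $\alpha\mapsto b_k^\alpha$ is constant or injective. Let $I$ be the set of $k$ for which it is injective.

Fix $k\in I$. By (E2) there are $\alpha\ne\beta$ such that $G_k$ attains its minimum at $c(b_k^\alpha\wedge b_k^\beta)$. By (6),
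$$(g_\alpha-g_\beta)(p_{b_k^\alpha,t})=G_k(t)-\min G_k\qquad(t\in[0,1]).$$
Hence $\max G_k-\min G_k\le D$. By the intermediate value theorem, choose $q_k$ such that $G_k(q_k)$ is the midpoint of the range of $G_k$. Then
$$|G_k(t)-G_k(q_k)|\le D/2\qquad(t\in[0,1]).\tag{7}$$

Apply (E2) again to get $\alpha\ne\beta$ with $c(b_k^\alpha\wedge b_k^\beta)=q_k$ for all $k\in I$. If $I$ is empty, take any $\alpha\ne\beta$. We estimate $g_\alpha-g_\beta$ on $\Omega$.

- On $[s_k]$ with $k\in I$, we have $|g_\alpha-g_\beta|\le D/2$ by (ii), (6) and (7).
- On $[s_k]$ with $k\notin I$, we have $g_\alpha=g_\beta$ by (6).
- Outside $\bigcup_k[s_k]$, we have $|g_\alpha-g_\beta|\le D/2$ by (i) and (5).

Thus $\|g_\alpha-g_\beta\|\le D/2$. ∎

## 5. Existence of entangled trees

We adapt Shelah's method of constructing entangled linear orders from scales [Sh1, Chapter II], [Sh2].

### 5.1. Tools

Let $\theta$ be an infinite regular cardinal, and let $(\chi_i)_{i<\theta}$ be a strictly increasing sequence of regular cardinals above $\theta$. For $f,g\in\prod_i\chi_i$, write $f<^*g$ if $f(i)<g(i)$ for all sufficiently large $i$.

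A *scale of height $\theta$ and length $\kappa$* is a $<^*$-increasing, $<^*$-cofinal sequence $(f_\alpha)_{\alpha<\kappa}$ in this product, with $\kappa$ regular. Necessarily $\kappa>\sup_i\chi_i$, because this supremum is singular and every smaller family is $<^*$-bounded. Call the scale *thin* if
$$|\{f_\alpha|i:\alpha<\kappa\}|<\chi_i\qquad(i<\theta).$$

For a set $A$ of regular cardinals, $\operatorname{pcf}A$ is the set of cofinalities of the ultraproducts $\prod A/\mathcal U$. We write $\rho^{+\delta}$ for the $\delta$-th cardinal after $\rho$. We use three ZFC results from Shelah's pcf theory.

**(P1)** *Some cofinal subsequence of $(\chi_i)$ carries a scale whose length belongs to $\operatorname{pcf}\{\chi_i:i<\theta\}$.*

This follows from the existence of pcf generators [AM, §4]. Put $A=\{\chi_i:i<\theta\}$, and let $\kappa$ be the least cofinality of $\prod A/\mathcal U$ over ultrafilters containing no bounded set. The pcf ideal $J_{<\kappa}[A]$ then consists of bounded sets. The generator for $\kappa$ is unbounded, and its product has true cofinality $\kappa$ modulo $J_{<\kappa}[A]$, hence also modulo bounded sets.

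**(P2)** *If $\sigma<\rho$ are infinite cardinals and $A$ is a nonempty set of regular cardinals in $(\rho,\rho^{+\sigma})$, then $\max\operatorname{pcf}A<\rho^{+(\sigma^{+4})}$.*

Indeed, if $A'$ is an infinite interval of regular cardinals with $|A'|<\min A'$, then $\operatorname{pcf}A'$ is an interval of regular cardinals of size less than $|A'|^{+4}$ [AM, §§3 and 7].

**(P3)** *Suppose that $\max\operatorname{pcf}\{\chi_j:j<i\}<\chi_i$ for $0<i<\theta$. If $\prod_i\chi_i$ has a scale of length $\kappa$, then it has a thin scale of length $\kappa$* [Sh1, Chapter II, 3.4–3.5].

We also need two elementary lemmas.

**Lemma 5.1.** *Let $(f_\alpha)_{\alpha<\kappa}$ be a thin scale, and let $\xi_1,\dots,\xi_n:\kappa\to\kappa$ be injective. For every sufficiently large $i<\theta$ there is $H\subseteq\kappa$ of size $\chi_i$ on which, for each $k$, the map $\alpha\mapsto f_{\xi_k(\alpha)}|i$ is constant and the map $\alpha\mapsto f_{\xi_k(\alpha)}(i)$ is injective.*

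*Proof.* Put $m_\alpha(i)=\min_kf_{\xi_k(\alpha)}(i)$. Call $i$ *bad* if $\sup_\alpha m_\alpha(i)<\chi_i$. Let $g(i)$ be this supremum for bad $i$, and $0$ otherwise. Choose $\gamma$ with $g<^*f_\gamma$. By injectivity, some $\alpha$ satisfies $\xi_k(\alpha)>\gamma$ for all $k$. Then $g<^*m_\alpha$, so the set of bad indices is bounded.

Suppose that $i$ is not bad. The tuples $(f_{\xi_k(\alpha)}|i)_{k\le n}$ divide $\kappa$ into fewer than $\chi_i$ classes. By regularity, the values $m_\alpha(i)$ are unbounded in $\chi_i$ on one class. Recursively choose $\chi_i$ members $\alpha$ of that class so that $m_\alpha(i)$ exceeds $f_{\xi_k(\beta)}(i)$ for all $k$ and all previously chosen $\beta$. ∎

**Lemma 5.2** (Hausdorff's independent families). *Let $|S|=\theta\ge\mathfrak c$ and $|U|\le2^\theta$. There are functions $d_u:S\to[0,1]$, $u\in U$, such that for any distinct $u_1,\dots,u_n$ and any $q_1,\dots,q_n\in[0,1]$, there are $\theta$ points $\eta\in S$ with $d_{u_k}(\eta)=q_k$ for all $k$.*

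*Proof.* Regard $U$ as a subset of $\mathcal P(\theta)$. Identify $S$ with the set of triples $(F,e,\zeta)$, where $F\subseteq\theta$ is finite, $e:\mathcal P(F)\to[0,1]$, and $\zeta<\theta$. Put $d_u(F,e,\zeta)=e(u\cap F)$. This works because finitely many distinct sets have distinct traces on some finite $F$. ∎

### 5.2. A tree of regular size

Fix any cardinal $\nu\ge\mathfrak c$. We construct a $\kappa$-entangled tree such that
$$\nu<\mu<\kappa\le2^\mu\quad\text{for some cardinal }\mu.\tag{8}$$

First, there is a thin scale of any infinite regular height $\theta$. Choose regular cardinals above $\theta$ so that each exceeds the product of its predecessors, and apply (P1).

Now recursively choose, for $i<\omega_1$, a regular cardinal
$$\theta_i>\nu+\Big|\prod_{j<i}\chi_j\Big|$$
and a thin scale $(h^i_\gamma)_{\gamma<\chi_i}$ of height $\theta_i$. Here $\chi_i$ is defined as the length of that scale, so it is regular and exceeds $\theta_i$.

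By (P1), after passing to a cofinal subsequence and reindexing, $\prod_{i<\omega_1}\chi_i$ has a scale $(f_\alpha)_{\alpha<\kappa}$. The sets $U_i=\prod_{j<i}\chi_j$ satisfy $|U_i|<\theta_i<\chi_i$, so this scale is thin. Moreover, (8) holds with $\mu=\sup_i\chi_i$.

Order $\Lambda=\{(i,\eta):i<\omega_1,\ \eta<\theta_i\}$ lexicographically. It has cofinality $\omega_1$. Define
$$b_\alpha(i,\eta)=h^i_{f_\alpha(i)}(\eta),\qquad\mathcal B=\{b_\alpha:\alpha<\kappa\}.$$
The node $b_\alpha|(i,\eta)$ determines $f_\alpha|i$, and it is determined by $\eta$ and $f_\alpha|(i+1)$. Hence the $b_\alpha$ are distinct and $|T|\le\mu$. This gives (E1).

For each $i$, take functions $d^i_u:\theta_i\to[0,1]$, $u\in U_i$, from Lemma 5.2. Set
$$c\big(b_\alpha|(i,\eta)\big)=d^i_{f_\alpha|i}(\eta).$$

To verify (E2), write $b_k^\alpha=b_{\xi_k(\alpha)}$, where each $\xi_k$ is injective. Apply Lemma 5.1 to $(f_\alpha)$, with $i$ so large that $(i,0)$ exceeds the height of the $s_k$. We obtain a set $H$ of size $\chi_i$ on which
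$$u_k=f_{\xi_k(\alpha)}|i\ \text{ is constant},\qquad \gamma_k(\alpha)=f_{\xi_k(\alpha)}(i)\ \text{ is injective}.$$
The $u_k$ are distinct, since $u_k$ determines $s_k$.

Identify $H$ with $\chi_i$, and apply Lemma 5.1 to the scale $(h^i_\gamma)$ and the injections $\gamma_k$. For every sufficiently large $\eta<\theta_i$, there are distinct $\alpha,\beta\in H$ such that $h^i_{\gamma_k(\alpha)}$ and $h^i_{\gamma_k(\beta)}$ first differ at $\eta$, for every $k$.

Choose such an $\eta$ with $d^i_{u_k}(\eta)=q_k$ for all $k$. Then $b_k^\alpha$ and $b_k^\beta$ first differ at $(i,\eta)$, and $c(b_k^\alpha\wedge b_k^\beta)=q_k$. This proves (E2).

Together with Proposition 4.1, this already answers [CKV, Question 1], using only (P1).

### 5.3. A tree of successor size

If the cardinal $\kappa$ just obtained is a successor, there is nothing more to do. Otherwise it is a regular limit cardinal, so $\rho^{+\delta}<\kappa$ whenever $\rho,\delta<\kappa$. Put $\theta=\mu^+$. By (8),
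$$\nu<\theta<\kappa\le2^\theta.$$

Set $\sigma_0=\theta$, and for $0<i\le\theta$ set
$$\tau_i=\Big(\sup_{j<i}\sigma_j\Big)^+,\qquad\sigma_i=\tau_i^{+4}.$$
Let $\rho=\sigma_\theta^+$, and now define $\chi_i=\rho^{+(\sigma_i+1)}$ for $i<\theta$, with ordinal addition in the exponent. All these cardinals are below $\kappa$. Since $\chi_j\in(\rho,\rho^{+\tau_i})$ for $j<i$, (P2) gives
$$\max\operatorname{pcf}\{\chi_j:j<i\}<\rho^{+\sigma_i}\qquad(0<i\le\theta).$$

So every cofinal subsequence of $(\chi_i)$ satisfies the pcf hypothesis of (P3). By (P1) and (P3), one of them carries a thin scale of height $\theta$ and length $\kappa'$, where
$$\rho<\kappa'<\rho^{+\sigma_\theta}<\kappa.$$
Every limit cardinal in $(\rho,\rho^{+\sigma_\theta})$ has cofinality less than $\rho$, and so is singular. Hence $\kappa'$ is a successor cardinal.

Let $\mathcal B$ be the set of functions in this scale, with $\Lambda=\theta$. By thinness,
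$$|T|\le\sup_i\chi_i<\kappa'<2^\theta,$$
so (E1) holds for $\kappa'$.

Choose pairwise disjoint sets $S_\xi\subseteq\theta\setminus\xi$ of size $\theta$, for $\xi<\theta$. On each $S_\xi$, take functions $(d^\xi_s)_{s\in T}$ from Lemma 5.2. For a node $t$ of height $i\in S_\xi$, put $c(t)=d^\xi_{t|\xi}(i)$. Give all other nodes colour $0$.

Suppose that the nodes $s_k$ in (E2) have height $\xi$. There are arbitrarily large $i\in S_\xi$ with $d^\xi_{s_k}(i)=q_k$ for all $k$. For a sufficiently large such $i$, Lemma 5.1 gives $\alpha\ne\beta$ such that each $b_k^\alpha\wedge b_k^\beta$ has height $i$. This node extends $s_k$, so its colour is $q_k$.

Thus, in either case, there is an entangled tree whose size is a successor cardinal above $\nu$.

### 5.4. A tree of size $\lambda^+$ when $2^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$

Let $\lambda$ be uncountable and regular, and assume these two equalities. Then $\mathfrak c\le\lambda$. We use a Luzin-type construction in the binary tree $T$ of height $\lambda$, which has $\lambda$ nodes.

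There are $\lambda$ *patterns* $(s_1,\dots,s_n;q_1,\dots,q_n)$ as in (E2). Assign distinct levels to the patterns, each above the nodes of its pattern. On the assigned level, give every extension of $s_k$ the colour $q_k$. Give all remaining nodes colour $0$.

Order $T^n$ by coordinatewise extension. A subset is *open* if it is closed under extension, and *dense* if every tuple has an extension in it.

Recursively choose an increasing chain $(M_\gamma)_{\gamma<\lambda^+}$ of elementary submodels of a sufficiently large $H(\Theta)$, each of size $\lambda$, and branches $b_\gamma:\lambda\to2$, such that:

- $T\cup\{T\}\subseteq M_0$, and every subset of every $T^n$ belongs to some $M_\gamma$;
- $b_\gamma\in M_{\gamma+1}$, and $b_\gamma$ has an initial segment in every dense subset of $T$ belonging to $M_\gamma$.

The first requirement can be met because $2^\lambda=\lambda^+$. The second can be met because $\lambda$ is regular and there are at most $\lambda$ dense sets to meet. The branches are distinct, since the nodes off an earlier branch form such a dense set. So $\mathcal B=\{b_\gamma:\gamma<\lambda^+\}$ satisfies (E1).

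**Claim.** *If $\gamma_1<\dots<\gamma_n$ and $O\in M_{\gamma_1}$ is dense and open in $T^n$, then some $\bar t\in O$ has $t_k\subset b_{\gamma_k}$ for all $k$.*

For $n=1$ this is the choice of $b_{\gamma_1}$. For $n>1$, the set
$$O'=\{\bar t\in T^{n-1}:(t,\bar t)\in O\text{ for some }t\subset b_{\gamma_1}\}$$
is open and belongs to $M_{\gamma_2}$. For any $\bar r\in T^{n-1}$, the set
$$\{t\in T:(t,\bar t)\in O\text{ for some }\bar t\text{ extending }\bar r\}$$
is dense and belongs to $M_{\gamma_1}$, so $b_{\gamma_1}$ meets it. Thus $O'$ is dense, and the claim follows by induction.

Suppose that (E2) fails for $(s_k)$, $(q_k)$ and $(b_k^\alpha)$. Consider the open set
$$O=\{\bar t\in T^n:\text{no }\alpha\text{ satisfies }t_k\subset b_k^\alpha\text{ for all }k\}.$$
We show that it is dense. Extend a given tuple to a tuple $\bar t$ of nodes of equal height above that of the $s_k$. If some $t_k$ does not extend $s_k$, then $\bar t\in O$. Otherwise the $t_k$ are distinct, and we extend them to nodes $t'_k$ on the level assigned to $(\bar t;\bar q)$. Append $0$ to every $t_k'$, or append $1$ to every $t'_k$. One of the two resulting tuples lies in $O$, since otherwise we would have the pair $\alpha,\beta$ required by (E2).

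Choose $\gamma$ with $O\in M_\gamma$. By injectivity, for some $\alpha$ the distinct branches $b_1^\alpha,\dots,b_n^\alpha$ all have indices at least $\gamma$. After permuting coordinates, the claim contradicts the definition of $O$. Hence (E2) holds.

### 5.5. Proof of Theorem C

Apply Proposition 4.1 to the trees constructed in §§5.2–5.4. The assertion about $(1+)$-separated sets follows because the unit ball has diameter $2$. The assertion about equilateral sets follows because any two distinct points of such a set are at distance equal to its diameter. ∎
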